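\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Selmer ratios by truncation]{Selmer ratios in families of elliptic curves: a proof by truncation}
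\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan and Verzobio on the limit law, the exponential moments and the upper tail of the Selmer ratio in families of elliptic curves with an $\ell$-isogeny. All three statements follow from one elementary mean value estimate. For the torsion families we obtain the constants by counting characters of the torsion group, which corrects some of the tabulated values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $\ell$-Selmer group of an elliptic curve over $\Q$ is expected to have bounded size on average~\cite{PR}. This can fail in thin families whose members carry a rational isogeny $\phi:E\to E'$ of prime degree $\ell$. The reason is that $|\Sel_\ell(E/\Q)|\gg_\ell \ell^{r_\phi(E)}$, where
\[
r_\phi(E):=\dim_{\F_\ell}\Sel_\phi(E/\Q)-\dim_{\F_\ell}\Sel_{\hat\phi}(E'/\Q),
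\]
and that $r_\phi(E)$ is essentially a sum of local terms, by a formula of Cassels~\cite{Cassels}.

Klagsbrun and Lemke Oliver~\cite{KLO} found an Erd\H{o}s--Kac law for $r_\phi$ among curves with a rational point of order $2$. Chan and Verzobio~\cite{CV} treated every torsion family and several isogeny families, and added lower bounds for moments and tails. Since then, Phillips~\cite{Phillips} has studied torsion families over number fields, and Koymans and Smith~\cite{KS} have estimated sums of Tamagawa ratios in general geometric families, using effective equidistribution and a sieve of Erd\H{o}s--Shiu--Wolke type.

The purpose of this paper is to give a simpler proof of~\cite[Theorem~1.1]{CV}. For a family $\cS$, we write $\cS(N)$ for its members of naive height at most $N$.

\begin{theorem}\label{thm:fam}
Let $\cS$ consist of
\begin{itemize}
\item all elliptic curves over $\Q$ with a given torsion group $T$, where $\ell$ divides $|T|$; or
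\item all elliptic curves over $\Q$ with a rational cyclic $4$-isogeny, where $\ell=2$; or
\item the curves of Section~\ref{sec:713}, where $\ell=7$ or $13$.
\end{itemize}
Take $c_+,c_-$ from Table~\ref{tab}, and put
\begin{equation}\label{eq:const}
\mu:=c_+-c_-,\qquad \sigma^2:=c_++c_-,\qquad \rho(k):=c_+(\ell^k-1)+c_-(\ell^{-k}-1).
\end{equation}
One can choose a rational $\ell$-isogeny $\phi$ on each $E\in\cS$ with the following properties.
\begin{enumerate}
\item\label{clt} For $E$ drawn uniformly from $\cS(N)$, the law of
\[
\frac{r_\phi(E)-\mu\log\log N}{\sigma\sqrt{\log\log N}}
\]
tends to the standard Gaussian as $N\to\infty$.
\item\label{mom} For all $k>0$ and $N\geq2$,
\[
\sum_{E\in\cS(N)}\ell^{k r_\phi(E)}\gg_k|\cS(N)|(\log N)^{\rho(k)}.
\]
\item\label{tail} For each $\alpha>0$ there is $\delta(\alpha)>0$ such that, for $N$ large in terms of $\alpha$,
\[
|\{E\in\cS(N):r_\phi(E)\geq\alpha\log\log N\}|\gg_\alpha|\cS(N)|(\log N)^{-\delta(\alpha)}.
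\]
\end{enumerate}
We have $\rho(1)>0$ unless $\ell=2$ and $T$ is non-cyclic, and $\rho(2)>0$ unless $T=\Z/2\Z\times\Z/2\Z$.
\end{theorem}

The statement departs from the one printed in~\cite{CV} in two ways, both of them forced. First, $N$ must be large in~\eqref{tail}, since the set is otherwise liable to be empty. Second, although~\eqref{eq:const} is the formula of~\cite{CV}, the starred rows of Table~\ref{tab} differ from the tables there. (Phillips also reports discrepancies with those tables.) In particular, $\rho(1)>0$ for $\Z/2\Z\times\Z/4\Z$ and $\rho(2)>0$ for $\Z/2\Z\times\Z/2\Z$ are asserted in~\cite{CV}. We show in Section~\ref{sec:sharp} that these two assertions fail for every choice of $\phi$.

We keep from~\cite{CV} the parametrisation by weighted pairs of integers and the use of~\cite{Cassels,DD}. From that point, the proof in~\cite{CV} counts the family in residue classes with a power saving, in three separate regimes. It then uses the method of moments for~\eqref{clt}, the fundamental lemma of the sieve and Rankin's trick for~\eqref{mom}, and an upper bound for averages of multiplicative functions for~\eqref{tail}.

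None of these steps is needed here. Our starting point is that a limit law and two lower bounds may be proved on a subfamily of proportion $1-\epsilon$. So we may ignore curves whose equations are far from minimal, and the counting reduces to lattice points in a plane region. We may also ignore curves with too many bad primes in some range $(x,x^2]$. On what remains, the mean of $\ell^{kr_\phi}$ can be evaluated for all real $k$ by truncating a product. Letting $k\to0$ gives~\eqref{clt}, fixing $k$ gives~\eqref{mom}, and comparing $k$ with $2k$ gives~\eqref{tail}. The truncation is a weighted form of the Brun--Hooley inequality~\cite{Hooley,FH}, and we prove it in full. A similar device is used for moments of $L$-functions in~\cite{RS}.

Sections~\ref{sec:setup}--\ref{sec:lattice} contain the notation, the local computation and the counting. Section~\ref{sec:dist} proves a general theorem, which Section~\ref{sec:fam} applies to the families above.

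\section{The set up}\label{sec:setup}

Fix integers $m,\tau\geq1$ and $\upsilon\in\{1,2\}$, with $m=1$ or $\upsilon\tau=1$. Scalars act on pairs $z=(a,b)$ with weights $(\upsilon\tau,\upsilon)$, that is, $\lambda\cdot z:=(\lambda^{\upsilon\tau}a,\lambda^\upsilon b)$. We call $z\in\Z^2$ \emph{reduced at $p$} if $p^{-1}\cdot z\notin\Z^2$, and \emph{reduced} if this holds at every prime. Each non-zero $\Q^\times$-orbit in $\Q^2$ contains a reduced pair, unique up to the action of $\pm1$.

Let $A,B\in\Z[a,b]$ be weighted homogeneous of degrees $4m$ and $6m$, with $\Delta:=4A^3+27B^2\neq0$, and set
\[
E_z:y^2=x^3+A(z)x+B(z).
\]
We suppose that $E_{(t,1)}$ has non-constant $j$-invariant $j(t)$, and has an $\ell$-isogeny over $\Q(t)$ to a curve with $j$-invariant $j'(t)$. The curve $E_z$ is a quadratic twist of the fibre at $t=a/b^\tau$. It therefore inherits an isogeny $\phi:E_z\to E_z'$ for all $t$ outside a finite set, and we write $r(z):=r_\phi(E_z)$.

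Put $H_0(z):=\max\{4|A(z)|^3,27B(z)^2\}$, and let $e(z)$ be the largest integer $e$ with $e^4\mid A(z)$ and $e^6\mid B(z)$. The naive height of $E_z$ is $H_0(z)/e(z)^{12}$. We also allow \emph{ordering by $H_0$}, which means that $e(z)$ is replaced by $1$ throughout.

\begin{definition}[admissible families]
The family is \emph{admissible} in either of the following cases.
\begin{itemize}
\item[(A1)] $A$ and $B$ are coprime in $\Q[a,b]$.
\item[(A2)] We have $\upsilon=\tau=1$ and $\ell\geq5$. The form $S:=\gcd(A^3,B^2)$ is non-constant, and has no real linear factor and no factor of multiplicity $12$ or more. Either $\deg S<24m/(m+2)$, or we order by $H_0$.
\end{itemize}
\end{definition}

These two cases cover the four types considered in~\cite[Section~5]{CV}. From now on the family is admissible, and implied constants may depend on it.

Fix a non-empty open semialgebraic set $\Omega\subseteq\R^2$ that is stable under positive scalars. It will be $\R^2$, except when we have to choose between several isogenies on one curve. Define
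\[
\cA(N):=\{z\in\Omega\cap\Z^2\text{ reduced}:H_0(z)\leq Ne(z)^{12}\},
\]
and write $X:=N^{\upsilon/(12m)}$ and $L:=\log\log N$. The origin is the only common real zero of $A$ and $B$, so the region $H_0\leq1$ is bounded. The region $H_0\leq N$ is its image under $(a,b)\mapsto(X^\tau a,Xb)$.

A set depending on $N$ is \emph{negligible} if its size is $O(X^{\tau+1-\xi})$ for some $\xi>0$. We let $\cA'(N)$ be any subset of $\cA(N)$ with negligible complement on which $\Delta(z)\neq0$ and $\phi$ is defined.

\section{The local Tamagawa ratios}\label{sec:local}

\subsection{The formula of Cassels}
For an $\ell$-isogeny $\phi:E\to E'$ over $\Q$ and $p\nmid6\ell$, write the ratio of Tamagawa numbers as $c_p(E')/c_p(E)=\ell^{r_p(E)}$. By~\cite[Theorem~1.1]{Cassels} and~\cite[Lemmas~4.2 and~4.3]{DD},
\begin{equation}\label{eq:cassels}
r_\phi(E)=\sum_{p\nmid6\ell}r_p(E)+O_\ell(1),\qquad r_p(E)\in\{0,\pm1\}.
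\end{equation}
We need the following values, from~\cite[Theorem~6.1]{DD}.
\begin{itemize}
\item If the reduction is good, or if it is additive and $\ell\geq5$, then $r_p(E)=0$.
\item If it is multiplicative, then $n=-v_p(j(E))$ and $n'=-v_p(j(E'))$ satisfy $n'=\ell^{\pm1}n$. We have $r_p(E)=\pm1$, with the same sign, if the reduction is split, or if $\ell=2$ and one of $n,n'$ is odd. Otherwise $r_p(E)=0$.
\end{itemize}
A nodal cubic $y^2=x^3+Ax+B=(x-x_0)^2(x+2x_0)$ has tangent slopes $\pm\sqrt{3x_0}$ at the node, and $6B=3x_0(2x_0)^2$. So it is split exactly when $6B$ is a square.

\subsection{Cusps and their weights}
Let $R\in\Z[a,b]$ be the product of the distinct irreducible factors $P$ of $\Delta$. The zeros of such a $P$ are the points $(\theta u^\tau,u)$, with $\theta$ running over the conjugates of an algebraic number. The one exception is $P=b$, whose zeros are $(u,0)$, and for which we put $\theta=0$.

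\begin{definition}
A \emph{cusp} is an irreducible factor $P$ of $\Delta$ that does not divide $A$. Let $n_P$ and $n_P'$ be the orders of the poles of $j(a/b^\tau)$ and $j'(a/b^\tau)$ along $P$. By the theory of the Tate curve, $n'_P=\ell^{\pm1}n_P$, and the sign in the exponent is the \emph{sign} of $P$.

We call $P$ \emph{odd} if $\ell=2$ and one of $n_P,n_P'$ is odd. On the zeros of $P$ we have $6B=\gamma u^i$ with $\gamma\in\Q(\theta)^\times$, and we call $P$ \emph{split} if this is a square in $\Q(\theta)(u)$. The \emph{weight} of $P$ is $1$ if $P$ is odd or split, and $\frac12$ otherwise. Let $c_\pm$ be the total weight of the cusps of sign $\pm$.
\end{definition}

We say that $z\in\Z^2$ is \emph{exceptional at $p$} if $z\equiv(0,0)\bmod p$ or $p^2\mid R(z)$. For large $p$, put $f_p(z):=\pm1$ if $z$ is not exceptional at $p$ and there is a cusp $P$ of sign $\pm$ such that
\[
p\mid P(z),\qquad\text{and either $P$ is odd or }\Big(\frac{6B(z)}p\Big)=1.
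\]
In all other cases put $f_p(z):=0$. Then $f_p$ has period $p^2$. We write $\bE$ for the mean of a periodic function on $\Z^2$, and $\bP$ for the density of a periodic set.

\begin{lemma}\label{lem:local}
There is $p_0$ such that, for $p>p_0$,
\[
\bP(p\mid R(z))\ll p^{-1},\qquad\bP(z\text{ is exceptional at }p)\ll p^{-2},
\]
and $r_p(E_z)=f_p(z)$ for each $z\in\cA'(N)$ that is not exceptional at $p$. Moreover, for $Y\geq3$,
\[
\sum_{p_0<p\leq Y}\bP(f_p=\pm1)=c_\pm\log\log Y+O(1).
\]
\end{lemma}

\begin{proof}
Consider the irreducible factors of $AB\Delta$ and of the numerator and denominator of $j'(a/b^\tau)$. Away from the origin, their zero sets are smooth and pairwise disjoint, and this remains true modulo all large $p$. Thus $f_p$ is well defined. Also $R$ has $O(p)$ zeros modulo $p$, and each one other than the origin lifts to $p$ zeros modulo $p^2$. This gives the two density bounds.

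Suppose that $z$ is not exceptional at $p$. If $p\nmid R(z)$, the reduction is good. Otherwise $v_p(P(z))=1$ for one factor $P$ of $R$, and the valuations of $A,B,j,j'$ at $z$ equal their orders along $P$. If $P\mid A$, then we are in case (A2), so the equation is minimal at $p$, the reduction is additive, and $\ell\geq5$. If $P$ is a cusp, the reduction is multiplicative with $(n,n')=(n_P,n_P')$. In each case the values listed above give $r_p(E_z)=f_p(z)$.

The non-zero zeros of a cusp $P$ modulo $p$ correspond to pairs $(\mathfrak p,u)$, where $\mathfrak p\mid p$ is a degree one prime of $\Q(\theta)$ and $u\in\F_p^\times$. In any number field, the prime ideal theorem gives $\sum1/\mathrm N\mathfrak p=\log\log Y+O(1)$, summed over degree one primes of norm at most $Y$. Hence an odd or split cusp contributes $\log\log Y+O(1)$. Any other cusp contributes half as much. Indeed, if $i$ is odd, then $\gamma u^i$ is a square for half of the $u$. If $i$ is even, then $\gamma$ is not a square, and with finitely many exceptions the degree one primes of $\Q(\theta,\sqrt\gamma)$ lie two-to-one above those $\mathfrak p$ modulo which $\gamma$ is a square.
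\end{proof}

\section{Counting lattice points}\label{sec:lattice}

Instead of counting $\cA(N)$, we fix a large integer $M$ and work with
\[
\cB:=\{z\in\Omega\cap\Z^2\text{ reduced at all }p\leq M:H_0(z)\leq N\gcd(e(z),M!)^{12}\}.
\]
Every reduced element of $\cB$ lies in $\cA(N)$, and every $z\in\cA(N)$ with $e(z)\leq M$ lies in $\cB$. We always take $N$ large in terms of $M$. Implied constants depend on $M$ only where indicated.

\begin{lemma}\label{lem:equi}
We have $X^{\tau+1}\ll|\cB|\ll_MX^{\tau+1}$. If $F:\Z^2\to[-1,1]$ has a period $q\leq X$ coprime to $M!$, then
\[
\frac1{|\cB|}\sum_{z\in\cB}F(z)=\bE[F]+O_M(q/X).
\]
\end{lemma}

\begin{proof}
For a suitable power $Q$ of $M!$, the class of $z$ modulo $Q$ determines $\gcd(e(z),M!)$ and whether $z$ is reduced at the primes up to $M$. So $\cB$ is a union of classes modulo $Q$, each intersected with a region $\{z\in\Omega:H_0(z)\leq cN\}$, where $1\leq c\ll_M1$. The classes that occur have total density at least $\prod_p(1-p^{-2})$.

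By Davenport's lemma~\cite{Davenport}, the number of lattice points in a bounded plane semialgebraic set of bounded complexity differs from its area by $O(1+\text{its diameter})$. Hence each class modulo $Qq$ meets such a region in $\text{area}/(Qq)^2+O_M(X^\tau/q)$ points. Sum over the classes and apply the Chinese remainder theorem.
\end{proof}

\begin{lemma}\label{lem:defect}
There is $\eta>0$ such that $|\cA(N)\setminus\cB|\ll M^{-\eta}X^{\tau+1}$. In case \textup{(A1)} we have $\cA(N)\subseteq\cB$ once $M$ is large.
\end{lemma}

\begin{proof}
We count the $z\in\cA(N)$ with $e(z)>M$. There are none if we order by $H_0$.

In case (A1), the ideal $(A,B)$ of $\Z[a,b]$ contains $\Lambda a^n$ and $\Lambda b^n$ for some integers $\Lambda,n\geq1$. Over $\overline{\Q}_p$, write $z=\lambda\cdot z'$, where $z'$ is integral and has a unit coordinate. Since $z$ is reduced, $0\leq v_p(\lambda)<1$, with $v_p(\lambda)=0$ if $\upsilon\tau=1$. Thus $mv_p(\lambda)<1$. One of $A(z'),B(z')$ has valuation at most $v_p(\Lambda)$, so $v_p(e(z))<1+v_p(\Lambda)$. Hence $e(z)\mid\Lambda$.

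In case (A2), let $d=\deg S$ and let $K$ be the product of the distinct irreducible factors of $S$. Each has degree at least $2$, so $S\mid K^{d/2}$. Suppose that $z\in\cA(N)$ has $e(z)=e$. Then $|z|\ll W:=Xe^{1/m}$. Also $e^{12}\mid\Lambda S(z)$ for a fixed $\Lambda\geq1$, because $A^3/S$ and $B^2/S$ are coprime. It follows that
\[
W^2\gg e^{24/d}\qquad\text{and}\qquad n:=\gcd(K(z),e^{12})\gg e^{24/d}.
\]
There are $O(e^\epsilon)$ possibilities for $n$. For each one, Hensel's lemma places the primitive solutions of $K(z)\equiv0\bmod n$ on $O(n^\epsilon)$ lattices of index $n$. Two independent vectors of length $O(W)$ in such a lattice have determinant at least $n$ in absolute value, so the angle between them is $\gg n/W^2$. The lattice therefore contains $O(W^2/n+1)$ primitive vectors of that length. (This last bound is due to Heath-Brown~\cite{HB}, and serves the same purpose in~\cite{CV}.) Altogether there are $O(X^2e^{2/m-24/d+\epsilon})$ points with $e(z)=e$. Since $24/d-2/m>1$, summing over $e>M$ finishes the proof.
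\end{proof}

\section{The distribution of the Selmer ratio}\label{sec:dist}

\subsection{A truncated product}
Take $M\geq p_0$ so large that $\bP(p\mid R(z))\leq\frac12$ for $p>M$. For an integer $h\geq1$, put $Y:=X^{1/(40h)}$ and divide the primes in $(M,Y]$ into blocks
\[
I_i:=\{p>M:Y^{2^{-i}}<p\leq Y^{2^{1-i}}\},\qquad i\geq1.
\]
These are empty unless $i\ll L$, and $\sum_{p\in I_i}1/p\ll1$. Let $\omega_i(z)$ count the primes of $I_i$ that divide $R(z)$. We call $z$ \emph{typical} if $\omega_i(z)<hi$ for every $i$.

\begin{lemma}\label{lem:key}
Let $\kappa\geq1$. For $M<p\leq Y$, let $w_p:\Z^2\to[0,\kappa]$ have period $p^2$, with $w_p(z)=1$ whenever $p\nmid R(z)$. For $N$ large in terms of $M$ and $\kappa$,
\[
\frac1{|\cB|}\sum_{\substack{z\in\cB\\ \text{typical}}}\ \prod_{M<p\leq Y}w_p(z)=\Big(1+O\Big(\frac{C^h}{h!}+X^{-1/2}\Big)\Big)\prod_{M<p\leq Y}\bE[w_p].
\]
Both $C$ and the implied constant depend only on $\kappa$ and the family.
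\end{lemma}

\begin{proof}
For each non-empty block, define functions of $z$ by
\[
V_i:=\mathbf 1_{\omega_i<hi}\prod_{p\in I_i}w_p,\qquad
\widetilde V_i:=\sum_{\substack{J\subseteq I_i\\|J|<hi}}\prod_{p\in J}(w_p-1),\qquad
D_i:=(\kappa+1)^{hi}\binom{\omega_i}{hi}.
\]
If $\omega_i<hi$, then $V_i=\widetilde V_i$. If $\omega_i\geq hi$, then $V_i=0$ and
\[
|\widetilde V_i|\leq\sum_{n<hi}\binom{\omega_i}{n}\kappa^n\leq\binom{\omega_i}{hi}\sum_{n<hi}\binom{hi}{n}\kappa^n\leq D_i.
\]
So $U_i:=\widetilde V_i+D_i$ satisfies $0\leq V_i\leq U_i\leq V_i+2D_i$. Replacing one factor at a time gives
\begin{equation}\label{eq:sandwich}
\prod_iU_i-2\sum_iD_i\prod_{i'\neq i}U_{i'}\ \leq\ \prod_iV_i\ \leq\ \prod_iU_i.
\end{equation}
Our task is to average the middle term over $\cB$.

Write $\binom{\omega_i}{hi}$ as a sum over the subsets of $I_i$ of size $hi$, and expand any one of the outer products. The terms are indexed by distinct squarefree integers $q$ having at most $hi$ prime factors in each $I_i$, so that
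\[
q\leq Y^{h\sum_ii2^{1-i}}=Y^{4h}=X^{1/10}.
\]
The term indexed by $q$ has period $q^2$ and is bounded by $(\kappa+1)^{\omega(q)}\leq X^{o(1)}$. By Lemma~\ref{lem:equi}, the averages over $\cB$ of the two outer expressions in~\eqref{eq:sandwich} are within $O_M(X^{-2/3})$ of their means.

Under $\bE$, functions attached to distinct primes are independent. Let $m_i:=\prod_{p\in I_i}\bE[w_p]$. Since $\sum_{p\in I_i}\bP(p\mid R(z))\ll1$, we have $m_i\asymp1$ and, for a suitable $C$,
\[
\bE[D_i]\leq\frac{C^{hi}}{(hi)!},\qquad|\bE[\widetilde V_i]-m_i|\leq\sum_{n\geq hi}\frac{C^n}{n!}\ll\frac{C^{hi}}{(hi)!}.
\]
The sum of these bounds over $i$ is $O(C^h/h!)$. So both outer expressions have mean $(1+O(C^h/h!))\prod_im_i$. Finally $\prod_im_i\geq(\log N)^{-O(1)}$, which absorbs the error $O_M(X^{-2/3})$.
\end{proof}

\subsection{Exponential moments on a large subfamily}
Define $\mu$, $\sigma$ and $\rho(k)$ by~\eqref{eq:const}, now for all real $k$.

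\begin{proposition}\label{prop:mgf}
Let $\epsilon,k_0>0$. There is a constant $C'$ such that, for all large $N$, some subset $\cG\subseteq\cA'(N)$ satisfies
\[
\bigg|\log\bigg(\frac1{|\cA'(N)|}\sum_{z\in\cG}\ell^{kr(z)}\bigg)-\rho(k)L\bigg|\leq\epsilon+C'|k|\qquad\text{for all }|k|\leq k_0.
\]
\end{proposition}

\begin{proof}
Implied constants may depend on $k_0$. Take $h=M$. Let $\cB^*$ be the set of typical $z\in\cB$ that are not exceptional at any $p\in(M,Y]$, and put
\[
\cG:=\cB^*\cap\cA'(N),\qquad f:=\sum_{M<p\leq Y}f_p.
\]
Let $w_p(z)$ be $0$ if $z$ is exceptional at $p$, and $\ell^{kf_p(z)}$ otherwise. Then
\[
\log\bE[w_p]=(\ell^k-1)\bP(f_p=1)+(\ell^{-k}-1)\bP(f_p=-1)+O(p^{-2}).
\]
As $\log\log Y=L+O_M(1)$, Lemmas~\ref{lem:local} and~\ref{lem:key} give
\begin{equation}\label{eq:mgf}
\frac1{|\cB|}\sum_{z\in\cB^*}\ell^{kf(z)}=\exp\big(\rho(k)L+O(1/M)+O_M(|k|)\big).
\end{equation}
We make three replacements on the left.

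First we replace $\cB^*$ by $\cG$. A point of $\cB^*\setminus\cA(N)$ is not reduced, so some prime $p>Y$ divides both its coordinates. There are $O_M(X^\tau)$ points of $\cB$ with $ab=0$, and $O_M(X^{\tau+1}/p^2)$ others for each $p$. Hence $\cB^*\setminus\cG$ is negligible. On typical points $|f|\ll_ML^2$, so $\ell^{kf}\leq X^{o(1)}$, and removing this set does not affect~\eqref{eq:mgf}.

Next we replace $f$ by $r$. For $z\in\cG$ we have $0<|R(z)|\leq X^{O(1)}$, so $R(z)$ has $O(M)$ prime factors above $Y$. By~\eqref{eq:cassels} and Lemma~\ref{lem:local}, $r(z)=f(z)+O(M)$. The change is absorbed by the term $O_M(|k|)$.

Finally we replace $|\cB|$ by $|\cA'(N)|$. The case $k=0$, together with Lemmas~\ref{lem:equi} and~\ref{lem:defect}, gives
\[
(1+O(1/M))|\cB|=|\cG|\leq|\cA'(N)|\leq(1+O(M^{-\eta}))|\cB|.
\]
It remains to take $M$ large in terms of $\epsilon$ and $k_0$.
\end{proof}

\subsection{The general theorem}

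\begin{theorem}\label{thm:gen}
For an admissible family with $c_+>0$, statements~\eqref{clt}--\eqref{tail} of Theorem~\ref{thm:fam} hold for large $N$, with the multiset $(E_z)_{z\in\cA'(N)}$ in place of $\cS(N)$.
\end{theorem}

\begin{proof}
For~\eqref{clt}, use Proposition~\ref{prop:mgf} with $k_0=1$. Let $\epsilon$ tend to $0$ so slowly, as $N\to\infty$, that the proposition applies and $C'=o(\sqrt L)$. The case $k=0$ shows that $|\cG|\sim|\cA'(N)|$. Given $s\in\R$, take $k=s/(\sigma\sqrt L\log\ell)$. Then $\rho(k)L=s\mu\sqrt L/\sigma+s^2/2+o(1)$, and therefore
\[
\frac1{|\cG|}\sum_{z\in\cG}\exp\Big(s\,\frac{r(z)-\mu L}{\sigma\sqrt L}\Big)\longrightarrow\exp(s^2/2).
\]
Pointwise convergence of moment generating functions implies convergence in distribution~\cite{Curtiss}, so~\eqref{clt} follows.

With $\epsilon=1$, the proposition says that
\begin{equation}\label{eq:order}
\sum_{z\in\cG}\ell^{kr(z)}\asymp_{k_0}|\cA'(N)|(\log N)^{\rho(k)}\qquad(|k|\leq k_0).
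\end{equation}
This gives~\eqref{mom}, since the omitted terms are positive.

For~\eqref{tail} we use the Paley--Zygmund argument, as in~\cite{CV}, but inside $\cG$. Since $c_+>0$, there is $k>0$ with $\rho(k)>\alpha k\log\ell$. Take $k_0=2k$. The terms of~\eqref{eq:order} with $r(z)<\alpha L$ total at most $|\cA'(N)|(\log N)^{\alpha k\log\ell}$, which is less than half of the sum for large $N$. By Cauchy--Schwarz, the number of remaining terms is at least
\[
\frac{\big(\frac12\sum_{\cG}\ell^{kr(z)}\big)^2}{\sum_{\cG}\ell^{2kr(z)}}\gg_\alpha|\cA'(N)|(\log N)^{-\delta},
\]
where $\delta=\rho(2k)-2\rho(k)=c_+(\ell^k-1)^2+c_-(\ell^{-k}-1)^2>0$.
\end{proof}

\section{Families of elliptic curves}\label{sec:fam}

For each $\cS$ in Theorem~\ref{thm:fam}, we give an admissible family such that $z\mapsto E_z$ maps $\cA(N)$ onto $\cS(N)$ with fibres of constant size and induces the chosen isogenies, apart from negligible sets on both sides. Theorem~\ref{thm:gen} then passes to $\cS$, and~\eqref{mom} is trivial for bounded $N$. We also compute $c_\pm$. The assertions about $\rho(1)$ and $\rho(2)$ can then be read from Table~\ref{tab} and~\eqref{eq:const}.

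\subsection{The choice of isogeny in a torsion family}\label{sec:choice}
Fix a subgroup $G\subseteq T$ of order $\ell$. For $E\in\cS$, let $\ker\phi$ be the image of $G$ under an isomorphism $T\to E(\Q)_{\mathrm{tors}}$. If there are several such images, then $\ell=2$, and we take the one whose generator has the least $x$-coordinate. This does not depend on the Weierstrass equation.

In the parametrisations below, the orbits of pairs $z$ with $\Delta(z)\neq0$ correspond to the isomorphism classes of pairs $(E,\iota:T\hookrightarrow E(\Q))$, and $\phi$ has kernel $\iota(G)$. The $x$-coordinates of the marked points of order $2$ are weighted homogeneous polynomials in $z$. So our rule is a set of strict inequalities in $z$, which we take to define $\Omega$. Since $\mathrm{Aut}_\Q(E)=\{\pm1\}$, every $E\in\cS$ then arises from the same number of orbits.

By~\cite[Theorem~1.2]{HS}, the number of curves of height at most $N$ with torsion group $T$ is $\asymp N^{1/d(T)}$, where $d$ is strictly increasing under inclusion. So the curves with larger torsion group are negligible.

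\subsection{Torsion subgroups of order at most $4$, and cyclic $4$-isogenies}\label{sec:small}
We use the following normal forms, each unique up to scaling, with $\ker\phi=\langle(0,0)\rangle$. Each cusp $P$ is listed with $(n_P,n_P')$, and the split ones are underlined.
\begin{center}\footnotesize
\begin{tabular}{llcl}
\toprule
Structure&Curve&Weights&Cusps\\
\midrule
$\Z/2\Z$&$y^2=x(x^2+bx+a)$&$(4,2)$&$b^2-4a\ (1,2)$; $a\ (2,1)$\\
$(\Z/2\Z)^2$&$y^2=x(x+a)(x+b)$&$(2,2)$&$a-b\ (2,4)$; $a\ (2,1)$; $b\ (2,1)$\\
$\Z/4\Z$&$y^2=x(x^2+(b^2-2a)x+a^2)$&$(2,1)$&$b^2-4a\ (1,2)$; $b\ (2,4)$; $\underline a\ (4,2)$\\
$\Z/3\Z$&$y^2+bxy+ay=x^3$&$(3,1)$&$b^3-27a\ (1,3)$; $\underline a\ (3,1)$\\
$4$-isogeny&$y^2=x(x^2+bx+a^2)$&$(2,2)$&$b\pm2a\ (1,2)$; $a\ (4,2)$\\
\bottomrule
\end{tabular}
\end{center}
For $\Z/4\Z$ the marked point is $(a,ab)$. In short Weierstrass form, all five families satisfy (A1) with $m=1$.

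To check the last column, recall that $y^2=x(x^2+a_2x+a_4)$ has quotient $y^2=x(x^2-2a_2x+a_2^2-4a_4)$. Up to constants, the two discriminants are $a_4^2(a_2^2-4a_4)$ and $a_4(a_2^2-4a_4)^2$. The node on $a_4=0$ is split when $a_2$ is a square, and the node on $a_2^2=4a_4$ is split when $-2a_2$ is a square. For $\Z/3\Z$ the discriminants are $a^3(b^3-27a)$ and $a(b^3-27a)^3$. Here $6B=324(b^6-36ab^3+216a^2)$, which equals $324b^6$ on $a=0$ and $-12b^6$ on $b^3=27a$.

The point $(0,0)$ lies in a rational cyclic subgroup of order $4$ exactly when the quotient has full rational $2$-torsion, that is, when $a_4$ is a square. This gives the last row, with $a$ determined up to sign. The marked point is the only rational point of order $2$ unless $b^2-4a^2=c^2$ for some integer $c$. For $a\neq0$, the factorisation $4a^2=(b-c)(b+c)$ shows that this happens for $O(X^{1+\epsilon})$ pairs. These are negligible, and on the corresponding curves we choose $\phi$ arbitrarily.

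\subsection{Torsion subgroups of order at least $5$}
Here the pairs $(E,\iota)$ have a fine moduli space $\cY_T$. It is finite over the $j$-line, and it is an open subset of $\PP^1_\Q$ by~\cite[Table~3]{Kubert}. Take $\upsilon=\tau=1$, and let $A,B$ give a minimal Weierstrass equation over $\PP^1$ for the universal curve. We need no formulae for them, because the cusps can be described in the classical way by the Tate curve (compare~\cite{DR}). Let $d$ be the exponent of $T$, and let $T^*$ be the set of $\nu\in\Hom(T,\Z/d\Z)$ with cyclic kernel.

\begin{lemma}\label{lem:cusps}
The forms $A$ and $B$ are coprime, and the cusps $P$ correspond to the subsets $\{\nu,-\nu\}$ of $T^*$. The integer $n_P$ is the order of $\nu$. The cusp is split exactly when $\nu\neq-\nu$, and has sign $+$ exactly when $\nu(G)=0$.
\end{lemma}

\begin{proof}
The completion of $\Q(j)$ at infinity is $F=\Q((q))$, and over it we have the Tate curve $\mathbb G_m/q^\Z$. The closed points $P$ of $\PP^1\setminus\cY_T$ correspond to Galois orbits of sets $\{\pm\iota\}$, where $\iota$ embeds $T$ in the $\overline F$-points of this curve. The completion $F_P$ is the field of definition of $\{\pm\iota\}$, and $n_P$ is the ramification index of $F_P/F$. Over $F_P$, the universal curve is the twist of the Tate curve by the character $\chi$ defined by $g\iota=\chi(g)\iota$.

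Write $\iota=\zeta^\beta q^{\nu/d}$, where $\zeta$ is a primitive $d$-th root of unity and $\beta,\nu\in\Hom(T,\Z/d\Z)$. Then $\iota$ is injective if and only if $\beta$ is injective on $\ker\nu$. Such a $\beta$ exists exactly when $\nu\in T^*$. The Galois group acts through all the maps
\[
(\beta,\nu)\mapsto(u\beta+v\nu,\nu),\qquad u\in(\Z/d\Z)^\times,\ v\in\Z/d\Z,
\]
and inertia acts through those with $u=1$. For fixed $\nu$, the action on the possible $\beta$ is transitive. Indeed, two injections of $\ker\nu$ into $\Z/d\Z$ differ by a unit, and a homomorphism vanishing on $\ker\nu$ is a multiple of $\nu$. So the points $P$ correspond to the sets $\{\pm\nu\}$, and $\chi$ is trivial exactly when $\nu\neq-\nu$.

If inertia carried $\iota$ to $-\iota$, then $2$ would kill the cyclic groups $\nu(T)$ and $\ker\nu$, forcing $|T|\leq4$. Hence $\chi$ is unramified. All bad fibres are therefore multiplicative, so $A$ and $B$ are coprime. It also follows that $n_P$ is the size of the inertia orbit of $\iota$, which is the order of $\nu$. Finally, $\nu(G)=0$ means that $\iota(G)$ is the group of $\ell$-th roots of unity, in which case the quotient has Tate parameter $q^\ell$. Otherwise its parameter is an $\ell$-th root of $q$.
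\end{proof}

Thus each $\nu\in T^*$ contributes $\frac12$, to $c_+$ if $\nu(G)=0$ and to $c_-$ if not. It contributes a further $\frac12$ when its cusp is odd and not split. This happens when $\ell=2$ and either $\nu=0$, or $\nu$ has order $2$ and $\nu(G)\neq0$. For $T=\Z/n\Z$ we obtain
\[
c_+=\frac n{2\ell}+\frac12\mathbf 1_{\ell=2},\qquad c_-=\frac{n(\ell-1)}{2\ell}+\frac12\mathbf 1_{\ell=2,\ 4\nmid n}.
\]
For $T=\Z/2\Z\times\Z/2n\Z$, the set $T^*$ consists of the $3n$ characters that are non-trivial on $T[2]$, and a third of them vanish on $G$. Hence
\[
c_+=\frac n2,\qquad c_-=n+\mathbf 1_{\ell=2,\ G\not\subseteq2T}.
\]

\subsection{The families with a $7$-isogeny and a $13$-isogeny}\label{sec:713}
Following~\cite{CV}, let $\mathcal E_7$ and $\mathcal E_{13}$ be the curves $y^2=x^3+A(t,1)x+B(t,1)$ given respectively by
\begin{align*}
A(t,1)&=-3K_0\,(t^2+5t+1),\\
B(t,1)&=2K_0\,(t^4+14t^3+63t^2+70t-7),
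\intertext{and}
A(t,1)&=-27K_1K_2\,(t^4+7t^3+20t^2+19t+1),\\
B(t,1)&=54K_1K_2^2\,(t^6+10t^5+46t^4+108t^3+122t^2+38t-1),
\end{align*}
where $K_0=t^2+13t+49$, $K_1=t^2+5t+13$ and $K_2=t^2+6t+13$. In each case $t$ is a coordinate on $X_0(\ell)$, and $j$ has poles of orders $1$ and $\ell$ at $t=0$ and $t=\infty$. These orders are interchanged for $j'$, which equals $j(49/t)$ or $j(13/t)$; see~\cite[Tables~4 and~7]{Maier}. So the cusps are $a$, of sign $+$, and $b$, of sign $-$.

Distinct $t\in\Q^\times$ give distinct $j$-invariants. Indeed, $j(t)\neq0,1728$ for rational $t$, so a coincidence would give a curve with two rational subgroups of order $\ell$. This would produce a rational cyclic isogeny of degree $49$ or $169$, and none exists~\cite{Kenku}.

For $\ell=7$, the family $\cS$ consists of the fibres of $\mathcal E_7$ over $t\in\Q^\times$. We have $m=1$ and $S(t,1)=K_0^2$, of degree $4<8$, so (A2) holds. Neither $6B(0,1)=-4116$ nor $6B(1,0)=12$ is a square, so $c_+=c_-=\frac12$.

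For $\mathcal E_{13}$ we have $m=2$ and $S(t,1)=K_1^2K_2^3$, of degree $10<12$. Since $6B(0,1)<0$ and $6B(1,0)=18^2$, only the cusp $b$ is split. The family $\cS$ of~\cite{CV} consists of the fibres of the curve $13$-isogenous to $\mathcal E_{13}$, with $\phi$ the dual isogeny. In residue characteristic $0$, an isogeny preserves split and non-split multiplicative reduction, as well as the Kodaira type of a potentially good fibre. So a minimal equation for this curve has the same $m$, the same $S$ and the same cusp weights, while the signs are reversed. Thus (A2) holds, with $c_+=1$ and $c_-=\frac12$. This family is ordered by $H_0$ in~\cite{CV}; Theorem~\ref{thm:gen} applies both to that ordering and to the naive height.

This completes the proof of Theorem~\ref{thm:fam}.

\begin{table}[!ht]
\centering\small
\begin{tabular}{lccccccc}
\toprule
Family&$\ell$&$c_+$&$c_-$&$\mu$&$\sigma^2$&$\rho(1)$&\\
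\midrule
$\Z/2\Z$&2&1&1&0&2&$1/2$&\\
$\Z/3\Z$&3&$1/2$&1&$-1/2$&$3/2$&$1/3$&\\
$\Z/4\Z$&2&$3/2$&1&$1/2$&$5/2$&1&\\
$\Z/5\Z$&5&$1/2$&2&$-3/2$&$5/2$&$2/5$&\\
$\Z/6\Z$&2&2&2&0&4&1&\\
$\Z/6\Z$&3&1&2&$-1$&3&$2/3$&$*$\\
$\Z/7\Z$&7&$1/2$&3&$-5/2$&$7/2$&$3/7$&\\
$\Z/8\Z$&2&$5/2$&2&$1/2$&$9/2$&$3/2$&$*$\\
$\Z/9\Z$&3&$3/2$&3&$-3/2$&$9/2$&1&\\
$\Z/10\Z$&2&3&3&0&6&$3/2$&\\
$\Z/10\Z$&5&1&4&$-3$&5&$4/5$&\\
$\Z/12\Z$&2&$7/2$&3&$1/2$&$13/2$&2&$*$\\
$\Z/12\Z$&3&2&4&$-2$&6&$4/3$&$*$\\
\midrule
$\Z/2\Z\times\Z/2\Z$&2&$1/2$&2&$-3/2$&$5/2$&$-1/2$&$*$\\
$\Z/2\Z\times\Z/4\Z$, $G\subseteq2T$&2&1&2&$-1$&3&0&$*$\\
$\Z/2\Z\times\Z/4\Z$, $G\not\subseteq2T$&2&1&3&$-2$&4&$-1/2$&$*$\\
$\Z/2\Z\times\Z/6\Z$&2&$3/2$&4&$-5/2$&$11/2$&$-1/2$&\\
$\Z/2\Z\times\Z/6\Z$&3&$3/2$&3&$-3/2$&$9/2$&1&\\
$\Z/2\Z\times\Z/8\Z$, $G\subseteq2T$&2&2&4&$-2$&6&0&\\
$\Z/2\Z\times\Z/8\Z$, $G\not\subseteq2T$&2&2&5&$-3$&7&$-1/2$&$*$\\
\midrule
cyclic $4$-isogeny&2&2&$1/2$&$3/2$&$5/2$&$7/4$&\\
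$7$-isogeny&7&$1/2$&$1/2$&0&1&$18/7$&\\
$13$-isogeny&13&1&$1/2$&$1/2$&$3/2$&$150/13$&$*$\\
\bottomrule
\end{tabular}
\medskip
\caption{The constants in Theorem~\ref{thm:fam}. A star marks a difference from at least one corresponding entry in~\cite{CV}.}\label{tab}
\end{table}

\subsection{Sharpness of the exponents}\label{sec:sharp}
This section is not used in the proof of Theorem~\ref{thm:fam}. It shows that our exponents cannot be raised in the cases where they are smaller than those of~\cite{CV}.

\begin{proposition}\label{prop:sharp}
In case \textup{(A1)}, for each $k>0$,
\[
\sum_{z\in\cA'(N)}\ell^{kr(z)}\leq X^{\tau+1}(\log N)^{\rho(k)+o(1)}.
\]
\end{proposition}

\begin{proof}
Fix $M$ with $\cA(N)\subseteq\cB$, and take $h=\lceil L/\sqrt{\log L}\rceil$. Then $h=o(L)$ and $\log\log Y\sim L$, while $C^h/h!$ decays faster than any power of $\log N$. Let $w_p$ be $\ell^k$ at points exceptional at $p$, and $\ell^{kf_p}$ elsewhere. Since $R(z)$ has $O(h)$ prime factors above $Y$, we have $\ell^{kr}\leq\ell^{O(kh)}\prod w_p$. By Lemma~\ref{lem:key}, the typical points obey the required bound.

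The same lemma with $w_p=1$ shows that the proportion of atypical points decays faster than any power of $\log N$. By Cauchy--Schwarz, it is now enough to prove $\sum\ell^{2kr(z)}\leq|\cB|(\log N)^{O(1)}$. For this we use an idea of van der Corput (see~\cite{Landreau}). Suppose that $R(z)$ has $n$ prime factors above $M$. For a large constant $c$, the product of the smallest $\lfloor n/c\rfloor$ of them is at most $|R(z)|^{1/c}\leq X^{1/4}$. Hence $\ell^{2kr(z)}\ll\sum_q\ell^{2kc\,\omega(q)}$, where $q\leq X^{1/4}$ runs over the squarefree divisors of $R(z)$ coprime to $M!$. By Lemmas~\ref{lem:local} and~\ref{lem:equi}, this sum has average $\ll\prod_{p\leq X}(1+O(1/p))$ over $\cB$.
\end{proof}

Apply this to a torsion family with $\ell=2$, taking $\Omega=\R^2$ and each $G$ in turn, so that every rational $2$-isogeny is counted. Negligible sets do not matter, because $r_\phi(E)=o(\log N)$ by~\eqref{eq:cassels}. Whatever the choice of $\phi$, we find that $2^{r_\phi}$ has average at most $(\log N)^{o(1)}$ for $T=\Z/2\Z\times\Z/4\Z$, and that the same holds for $4^{r_\phi}$ when $T=\Z/2\Z\times\Z/2\Z$.

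\begin{thebibliography}{99}

\bibitem{Cassels} J.~W.~S. Cassels, Arithmetic on curves of genus 1. VIII, \emph{J. Reine Angew. Math.} 217 (1965).

\bibitem{CV} S.~Chan and M.~Verzobio, Selmer groups of families of elliptic curves with an $\ell$-isogeny, arXiv:2508.21406.

\bibitem{Curtiss} J.~H. Curtiss, A note on the theory of moment generating functions, \emph{Ann. Math. Statist.} 13 (1942).

\bibitem{Davenport} H.~Davenport, On a principle of Lipschitz, \emph{J. London Math. Soc.} 26 (1951); corrigendum, 39 (1964).

\bibitem{DR} P.~Deligne and M.~Rapoport, Les sch\'emas de modules de courbes elliptiques, in \emph{Modular functions of one variable II}, Lecture Notes in Math. 349, Springer, 1973.

\bibitem{DD} T.~Dokchitser and V.~Dokchitser, Local invariants of isogenous elliptic curves, \emph{Trans. Amer. Math. Soc.} 367 (2015).

\bibitem{FH} K.~Ford and H.~Halberstam, The Brun--Hooley sieve, \emph{J. Number Theory} 81 (2000).

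\bibitem{HS} R.~Harron and A.~Snowden, Counting elliptic curves with prescribed torsion, \emph{J. Reine Angew. Math.} 729 (2017).

\bibitem{HB} D.~R. Heath-Brown, Diophantine approximation with square-free numbers, \emph{Math. Z.} 187 (1984).

\bibitem{Hooley} C.~Hooley, On an almost pure sieve, \emph{Acta Arith.} 66 (1994).

\bibitem{Kenku} M.~A. Kenku, On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class, \emph{J. Number Theory} 15 (1982).

\bibitem{KLO} Z.~Klagsbrun and R.~J. Lemke Oliver, The distribution of the Tamagawa ratio in the family of elliptic curves with a two-torsion point, \emph{Res. Math. Sci.} 1 (2014).

\bibitem{KS} P.~Koymans and A.~Smith, Tamagawa ratios and unbounded Selmer moments, arXiv:2606.31649.

\bibitem{Kubert} D.~S. Kubert, Universal bounds on the torsion of elliptic curves, \emph{Proc. London Math. Soc.} (3) 33 (1976).

\bibitem{Landreau} B.~Landreau, A new proof of a theorem of van der Corput, \emph{Bull. London Math. Soc.} 21 (1989).

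\bibitem{Maier} R.~S. Maier, On rationally parametrized modular equations, \emph{J. Ramanujan Math. Soc.} 24 (2009).

\bibitem{Phillips} T.~Phillips, Unbounded average Selmer ranks of elliptic curves in torsion families, arXiv:2512.16120.

\bibitem{PR} B.~Poonen and E.~Rains, Random maximal isotropic subspaces and Selmer groups, \emph{J. Amer. Math. Soc.} 25 (2012).

\bibitem{RS} M.~Radziwi{\l}{\l} and K.~Soundararajan, Moments and distribution of central $L$-values of quadratic twists of elliptic curves, \emph{Invent. Math.} 202 (2015).

\end{thebibliography}
\end{document}
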